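# A short proof that separating sub-actions are generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi, Lopes and Thieullen proved that a Hölder observable over a transitive subshift of finite type has a separating sub-action with the same Hölder exponent, and that such sub-actions are generic. We give a short proof from the definitions. The least cost of reaching a point from a fixed cylinder is a Hölder sub-action, and an average of these functions over all cylinders is separating. Genericity follows by convexity. We also prove the version for expanding maps, without assuming transitivity.

## 1. Introduction

### Previous work

The main theorem of Garibaldi, Lopes and Thieullen [GLT, Theorem 10] says that $\theta$-Hölder separating sub-actions exist and are generic among $\theta$-Hölder sub-actions. It is set in the holonomic model of [GL]. A version for transitive expanding maps is stated in [GLT, Theorem 4], with the adaptation of the proof left to the reader. The 2026 survey [Lo] refers to [GLT] for the result, and I know of no simpler published proof. (The subject is also treated in the monograph [Ga], which I have not been able to consult.)

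The proof in [GLT] rests on the theory of the Mañé potential and the Peierls barrier. It uses a triangle inequality involving both, their characterization of the non-wandering set $\Omega$, and the Hölder regularity of barriers based in $\Omega$. Part of this theory is quoted from [CLT, GL]. A given sub-action is then made strict at a point $p\notin\Omega$ by a perturbation that depends on the forward orbit of $p$:

- If the orbit leaves the contact locus, one perturbs by a finite Birkhoff sum.
- Otherwise, one first perturbs by the barrier based at a limit point of the orbit, and shows that this leads back to the first case.

A covering argument and Baire's theorem finish the proof.

Weak KAM theory has a shorter method, due to Fathi and Siconolfi [FS]: average the Mañé potentials $\phi(p,\cdot)$ over countably many base points $p$. Discrete-time versions for continuous costs appear in [GLM, §5.2], [LMST, §6] and [Z]. This method does not apply directly to our setting. For $p\notin\Omega$, the function $\phi(p,\cdot)$ can be unbounded, so it need not be a continuous sub-action [GLT, Remark 16].

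### What is new

The Mañé potential is a limit, as a neighbourhood $U$ shrinks to $p$, of the least cost $u_U(x)$ of reaching $x$ from $U$. Our observation is that one should not take this limit. Each $u_U$ is already a Hölder sub-action. Moreover, if $p$ is a contact point of $u_U$ for all $U\ni p$, then $p$ satisfies the definition of $\Omega$ almost verbatim. The norm of $u_U$ may blow up as $U$ shrinks, but the weights in the average absorb this.

The resulting proof uses no Mañé potential, Peierls barrier, calibrated sub-action, shadowing lemma or case distinction. It does not assume that sub-actions exist. It also produces a separating sub-action by a formula, rather than by Baire's theorem.

The other ingredients are classical and are reproved below. Quantities like $u_U$ occur in the definition of the Mañé potential; see [CLT, GL] or [Le, §2.1.1]. Optimizing Birkhoff sums over preimages is a standard way to construct a sub-action [CLT]. The use of convex combinations comes from weak KAM theory [FS, Z], and our language of edges is close to that of [B].

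## 2. Definitions and statement

Let $(\Sigma,\sigma)$ be the one-sided subshift of finite type defined by an irreducible $s\times s$ transition matrix. Fix $0<\lambda<1$ and use the metric $d(x,x')=\lambda^{\min\{j\ge0\,:\,x_j\ne x'_j\}}$. A *cylinder* of length $n\geq1$ is a nonempty subset of $\Sigma$ obtained by prescribing the first $n$ symbols.

The natural extension $\hat\Sigma$ is the compact space of admissible two-sided sequences
$$e=(y,x)=(\dots,y_2,y_1\,|\,x_0,x_1,\dots).$$
We regard $e$ as an *edge* from $e^-=y_1x$ to $e^+=x$, and write $\pi(e)=e^+$. (In [GLT], $e^-$ is written $\tau_y(x)$.) For every $z\in\Sigma$ there is an edge from $z$ to $\sigma z$.

Let $A:\hat\Sigma\to\mathbb R$ be $\theta$-Hölder. We use only that $A$ is continuous and that, for some constant $L$,
$$|A(y,x)-A(y,x')|\le L\,d(x,x')^\theta\qquad\text{whenever }(y,x),(y,x')\in\hat\Sigma .$$
A probability measure $\mu$ on $\hat\Sigma$ is *holonomic* if $\int f(e^-)\,d\mu=\int f(e^+)\,d\mu$ for all $f\in C(\Sigma)$. Let $\bar A$ be the minimum of $\int A\,d\mu$ over holonomic measures. Replacing $A$ by $A-\bar A$, **we assume $\bar A=0$**.

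**Paths.** A *path* $\gamma:z\to x$ of length $k$ is a sequence of edges $e_1,\dots,e_k$ with $e_1^-=z$, $e_i^+=e_{i+1}^-$ and $e_k^+=x$. Its *cost* is $A(\gamma)=\sum_i A(e_i)$. We also allow the *trivial* path $x\to x$, of length and cost zero. Closed paths have nonnegative cost, because the measure $\frac1k\sum_i\delta_{e_i}$ of a nontrivial closed path is holonomic.

The *non-wandering set* $\Omega=\Omega(A)$ consists of the points $p$ such that, for every $\varepsilon>0$, there is a nontrivial path $\gamma:z\to x$ with
$$d(z,p)<\varepsilon,\qquad d(x,p)<\varepsilon,\qquad |A(\gamma)|<\varepsilon .$$

**Sub-actions.** A *sub-action* is a continuous function $u:\Sigma\to\mathbb R$ such that
$$R_u(e):=A(e)+u(e^-)-u(e^+)\ge0\qquad\text{for all }e\in\hat\Sigma.$$
Summing along a path $\gamma:z\to x$ gives
$$A(\gamma)+u(z)-u(x)=\sum_i R_u(e_i)\ge 0. \tag{1}$$
The *contact locus* of $u$ is the compact set $M(u)=\{R_u=0\}$. The sub-action is *separating* if $\pi(M(u))=\Omega$.

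Let $\mathcal S$ be the set of $\theta$-Hölder sub-actions. It is a closed convex subset of the Banach space $C^\theta(\Sigma)$, whose norm $\|\cdot\|_\theta$ is the supremum norm plus the least $\theta$-Hölder constant.

**Theorem 1.** *For each cylinder $U$, define*
$$u_U(x)=\inf\{A(\gamma)\;:\;\gamma:z\to x\text{ is a path with }z\in U\}.$$

*(a) Each $u_U$ belongs to $\mathcal S$.*

*(b) If $c_U>0$, $\sum_U c_U=1$ and $\sum_U c_U\|u_U\|_\theta<\infty$, then*
$$u_*=\sum_U c_U\,u_U$$
*is a $\theta$-Hölder separating sub-action.*

*(c) The separating elements of $\mathcal S$ form a dense $G_\delta$ subset of $\mathcal S$ in the $\theta$-Hölder topology.*

Weights as in (b) exist: list the cylinders as $U_1,U_2,\dots$ and take $c_{U_j}$ proportional to $2^{-j}/(1+\|u_{U_j}\|_\theta)$. Thus Theorem 1 contains the whole of [GLT, Theorem 10].

## 3. Proof of Theorem 1

**Step 1. Two standard estimates.** A path $\gamma$ of length $k$ ending at $x$ starts at $wx$, for some word $w$ of length $k$. Suppose $x'_0=x_0$. In every edge of $\gamma$, replace the tail $x$ by $x'$ and keep all other symbols. This gives a path $\gamma':wx'\to x'$ with
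$$|A(\gamma)-A(\gamma')|\le L\sum_{j=0}^{k-1}\bigl(\lambda^{j}d(x,x')\bigr)^\theta\le H\,d(x,x')^\theta,\qquad H:=\frac{L}{1-\lambda^\theta}. \tag{2}$$

Next, every path satisfies
$$A(\gamma)\ge -H-s\|A\|_\infty. \tag{3}$$
To see this, let $\gamma:wx\to x$ be nontrivial. By irreducibility there is a word $v$ of length at most $s$, beginning with $x_0$, such that $vw$ is admissible. Take $x'=vwvw\cdots\in\Sigma$. The path $\gamma':wx'\to x'$ can be closed with $|v|$ further edges, so $A(\gamma')+s\|A\|_\infty\ge0$. Now (3) follows from (2).

**Step 2. Proof of (a).** By irreducibility, every point is the end of a path starting in $U$. Together with (3), this shows that $u_U$ is finite. Appending an edge $e$ to the paths that end at $e^-$ gives
$$u_U(e^+)\le u_U(e^-)+A(e).$$

Let $n$ be the length of $U$, and let $x,x'$ have the same first $n$ symbols. Then so do $wx$ and $wx'$, so $\gamma$ starts in $U$ if and only if $\gamma'$ does. By (2),
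$$|u_U(x)-u_U(x')|\le H\,d(x,x')^\theta .$$
Thus $u_U$ is $\theta$-Hölder on each cylinder of length $n$. There are finitely many such cylinders, at positive distance from one another, so $u_U$ is $\theta$-Hölder on $\Sigma$.

**Step 3. Every sub-action $u$ satisfies $\Omega\subset\pi(M(u))$.** Let $p\in\Omega$. Choose nontrivial paths $\gamma_n$ whose two endpoints tend to $p$ and whose costs tend to $0$. By (1), the sum of the nonnegative function $R_u$ along $\gamma_n$ tends to $0$. Hence so does its value on the last edge of $\gamma_n$. Any accumulation point $e$ of these last edges has $R_u(e)=0$ and $e^+=p$.

**Step 4. Proof of (b).** The series converges in $C^\theta(\Sigma)$, and $R_{u_*}=\sum_U c_UR_{u_U}$. Therefore $u_*\in\mathcal S$ and $M(u_*)=\bigcap_U M(u_U)$.

Let $e\in M(u_*)$, put $p=e^+$, and fix $\varepsilon>0$. Choose a cylinder $U\ni p$ of diameter less than $\varepsilon$ on which $|u_*-u_*(p)|<\varepsilon$. The trivial path shows that $u_U(p)\le0$. Since $e\in M(u_U)$,
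$$u_U(e^-)+A(e)=u_U(p)\le0 .$$
So a nearly optimal path from $U$ to $e^-$, followed by $e$, is a *nontrivial* path $\gamma:z\to p$ with $z\in U$ and $A(\gamma)<\varepsilon$. By (1), we also have $A(\gamma)\ge u_*(p)-u_*(z)>-\varepsilon$. Hence $p\in\Omega$. With Step 3, this gives $\pi(M(u_*))=\Omega$.

**Step 5. Proof of (c).** For $u\in\mathcal S$ and $0<t<1$, put $u_t=(1-t)u+tu_*\in\mathcal S$. Then $R_{u_t}\ge tR_{u_*}$, so $M(u_t)\subset M(u_*)$. By Steps 3 and 4, $u_t$ is separating. Since $\|u_t-u\|_\theta=t\|u_*-u\|_\theta\to0$ as $t\to0$, separating sub-actions are dense.

The set $\Omega=\pi(M(u_*))$ is compact. So $\pi^{-1}(\Sigma\setminus\Omega)$ is open, and is a countable union of compact sets $K_j$. By Step 3, an element $u\in\mathcal S$ is separating if and only if $R_u>0$ on every $K_j$. For each $j$ this is an open condition on $u$, because $\|R_u-R_{u'}\|_\infty\le2\|u-u'\|_\theta$. ∎

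## 4. Expanding maps

The proof of the main theorem is complete. This section proves the companion statement [GLT, Theorem 4] by the same five steps. As there are no cylinders, we replace the constraint $z\in U$ by a penalty.

Let $T$ be a continuous surjection of a compact metric space $X$. Assume there are $r>0$ and $0<\lambda<1$ such that:

> For each $z\in X$, the map $T$ has a $\lambda$-Lipschitz right inverse on the closed ball $\bar B(Tz,r)$ that sends $Tz$ to $z$.

By the Lebesgue number lemma, this holds for the covering maps with uniformly contracting inverse branches considered in [GLT]. We do not assume transitivity.

Let $A:X\to\mathbb R$ be $\theta$-Hölder with constant $L$, where $0<\theta\le1$, and let $H$ be as in (2). Normalize $A$ so that its least integral over $T$-invariant probability measures is $0$.

The edges are now the points $z\in X$, with $z^-=z$ and $z^+=Tz$. Paths are orbit segments, with cost $S_kA(z)=\sum_{j<k}A(T^jz)$. The definitions of $\Omega$, $R_u$, $M(u)$ and $\mathcal S$ are unchanged, and (1) still holds. Following [GLT], a sub-action is now called *separating* if $M(u)=\Omega$.

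**Theorem 2.** *In this setting, $\mathcal S$ is nonempty and its separating elements form a dense $G_\delta$ subset in the $\theta$-Hölder topology.*

**Proof.** *Step 1.* Let $k\ge1$ and $x=T^kz$. Composing inverse branches gives a right inverse $g$ of $T^k$ on $\bar B(x,r)$ such that $g(x)=z$ and $T^j\circ g$ is $\lambda^{k-j}$-Lipschitz for $0\le j\le k$. Hence
$$|S_kA(g(x'))-S_kA(z)|\le H\,d(x,x')^\theta\qquad\text{if }d(x,x')\le r. \tag{4}$$

Suppose that $d(z,x)\le(1-\lambda)r$. Then $g$ is a contraction of $\bar B(x,r)$ into itself, and has a fixed point $q$. Since $T^kq=q$, we have $S_kA(q)\ge0$. So (4) gives $S_kA(z)\ge-Hr^\theta$.

Now partition $X$ into $N$ cells of diameter at most $(1-\lambda)r$. Given any orbit segment, follow it to its last visit to the cell in which it starts. If the segment has not ended, take one more step and repeat. No cell is used twice. So the segment splits into at most $N$ pieces with both ends in one cell, and at most $N$ single steps. Thus, for all $z$ and $k$,
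$$S_kA(z)\ge-C,\qquad C:=N(Hr^\theta+\|A\|_\infty). \tag{5}$$

*Step 2.* Fix a countable base of nonempty open sets. For $U$ in this base and an integer $n\ge1$, put
$$u_{U,n}(x)=\inf\{\,n\,d(z,U)^\theta+S_kA(z)\;:\;k\ge1,\ T^kz=x\,\}.$$
This function is bounded below by (5), and bounded above by taking $k=1$. Extending an orbit segment by one step gives $u_{U,n}(Tx)\le u_{U,n}(x)+A(x)$.

The function $d(\cdot,U)^\theta$ has $\theta$-Hölder constant at most $1$. Replacing $z$ by $g(x')$ and using (4), we get
$$|u_{U,n}(x)-u_{U,n}(x')|\le(n+H)\,d(x,x')^\theta\qquad\text{if }d(x,x')\le r.$$
Since $u_{U,n}$ is bounded, it belongs to $\mathcal S$.

*Step 3.* Let $u$ be a sub-action and $p\in\Omega$. Take nontrivial orbit segments whose endpoints tend to $p$ and whose costs tend to $0$. By (1), the values of $R_u$ at their starting points tend to $0$. So $R_u(p)=0$, and $\Omega\subset M(u)$.

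*Step 4.* Let $u_*$ be a convex combination of all the $u_{U,n}$, with positive weights chosen so that the series converges absolutely in $C^\theta(X)$. As before, $u_*\in\mathcal S$ and $M(u_*)=\bigcap_{U,n} M(u_{U,n})$.

Let $p\in M(u_*)$, and choose basic sets $U_n\ni p$ with diameters tending to $0$. Taking $z=p$ and $k=1$ shows that $u_{U_n,n}(Tp)\le A(p)$. Since $p\in M(u_{U_n,n})$,
$$u_{U_n,n}(p)=u_{U_n,n}(Tp)-A(p)\le0 .$$
So there are $z_n$ and $k_n\ge1$ with $T^{k_n}z_n=p$ and
$$n\,d(z_n,U_n)^\theta+S_{k_n}A(z_n)<1/n .$$
By (5), $d(z_n,U_n)^\theta<(C+1)/n$, and so $z_n\to p$. By (1),
$$u_*(p)-u_*(z_n)\le S_{k_n}A(z_n)<1/n .$$
Thus $S_{k_n}A(z_n)\to0$, and $p\in\Omega$. This proves $M(u_*)=\Omega$.

*Step 5.* For $u\in\mathcal S$ and $0<t<1$, the sub-action $(1-t)u+tu_*$ has contact locus $M(u)\cap M(u_*)=\Omega$. Letting $t\to0$ gives density. The open set $X\setminus\Omega$ is a countable union of compact sets, and positivity of $R_u$ on each of them is an open condition on $u$. With Step 3, this gives the $G_\delta$ property. ∎

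## References

[B] T. Bousch, *Le lemme de Mañé-Conze-Guivarc'h pour les systèmes amphidynamiques rectifiables*, Ann. Fac. Sci. Toulouse Math. 20 (2011), 1–14.

[CLT] G. Contreras, A. O. Lopes and Ph. Thieullen, *Lyapunov minimizing measures for expanding maps of the circle*, Ergodic Theory Dynam. Systems 21 (2001), 1379–1409.

[FS] A. Fathi and A. Siconolfi, *Existence of $C^1$ critical subsolutions of the Hamilton–Jacobi equation*, Invent. Math. 155 (2004), 363–388.

[Ga] E. Garibaldi, *Ergodic Optimization in the Expanding Case: Concepts, Tools and Applications*, SpringerBriefs in Mathematics, Springer, 2017.

[GL] E. Garibaldi and A. O. Lopes, *On the Aubry–Mather theory for symbolic dynamics*, Ergodic Theory Dynam. Systems 28 (2008), 791–815.

[GLM] D. A. Gomes, A. O. Lopes and J. Mohr, *The Mather measure and a large deviation principle for the entropy penalized method*, arXiv:0707.2603.

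[GLT] E. Garibaldi, A. O. Lopes and Ph. Thieullen, *On calibrated and separating sub-actions*, Bull. Braz. Math. Soc. (N.S.) 40 (2009), 577–602. Numbering follows arXiv:math/0612593.

[Le] R. Leplaideur, *On the speed of convergence of the pressure function at zero temperature*, arXiv:2501.10932.

[LMST] A. O. Lopes, J. Mohr, R. R. Souza and Ph. Thieullen, *Negative entropy, zero temperature and stationary Markov chains on the interval*, arXiv:0806.1012.

[Lo] A. O. Lopes, *Ergodic optimization and ground states: a brief introduction*, arXiv:2605.13342.

[Z] M. Zavidovique, *Strict sub-solutions and Mañé potential in discrete weak KAM theory*, arXiv:0905.0615.
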